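\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Minimum Tur\'an numbers of graphs of given order and size
and a monotonicity question of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n;k,\ell)$ be the minimum of $\ex(n,G)$ over all graphs $G$ with $k$ vertices and $\ell$ edges, and let $t_r(n)$ be the size of the $r$-partite Tur\'an graph of order $n$. Erd\H{o}s asked whether $f(n;k,\ell)$ is strictly increasing in $\ell$ when $k$ is fixed and $n$ is large.

We show that it is not: for every large $k$ and all large $n$, two consecutive values of $\ell$ give the same minimum. More generally, for $k\ge k_0(r)$ and large $n$ we determine $f(n;k,t_r(k)+j)$ exactly for $1\le j\le k/r-\sqrt k-1$. The case $r=2$, $j=1$ is a theorem of Dirac and Erd\H{o}s. We find all coincidences in this range, and they occur precisely when $r$ is even. We also prove that $f(n;k,t_r(k)+j)-t_r(n)=O(n)$ if and only if $j<\lceil k/r\rceil$, and we determine the function up to an additive constant for all these $j$.

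Our counterexamples have $\ell>k^2/4$. The question restricted to $k<\ell\le k^2/4$ is left open.
\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{Tur\'an number} $\ex(n,H)$ is the largest size of a graph of order $n$ with no subgraph isomorphic to $H$. We write $T_{n,r}$ for the balanced complete $r$-partite graph of order $n$ and put $t_r(n)=e(T_{n,r})$. In particular $t_1(n)=0$. In his 1964 survey, Erd\H{o}s \cite{E64} considered which graphs of a given order and size are the easiest to force. In present notation, the function in question is
\[
f(n;k,\ell)=\min\{\ex(n,G): |V(G)|=k,\ e(G)=\ell\}.
\]
Deleting an edge from a minimizer shows that $f(n;k,\ell)\le f(n;k,\ell+1)$. The following question is the second part of Problem 766 in Bloom's collection \cite{B}. The first part asks for estimates when $k<\ell\le k^2/4$.

\begin{prob}[Erd\H{o}s]\label{prob}
For fixed $k$ and large $n$, is $f(n;k,\ell)$ a strictly increasing function of $\ell$?
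\end{prob}

Dirac \cite{D} and Erd\H{o}s \cite{E64} proved that $f(n;k,\lfloor k^2/4\rfloor+1)=\lfloor n^2/4\rfloor$ for large $n$. The critical edge theorem of Simonovits \cite{S68} gives $f(n;k,t_r(k)+1)=t_r(n)$ for all $k>r\ge2$ and large $n$. Two related problems have received more attention. In one, all graphs of order $k$ and size $\ell$ are forbidden at once; see Griggs, Simonovits and Thomas \cite{GST}. In the other, due to Chung and Erd\H{o}s \cite{CE}, only the size of $G$ is prescribed; see also Buci\'c, Dragani\'c and Sudakov \cite{BDS}. In that problem the minimum has order $\sqrt{\ell}\,n$ for fixed $\ell\ge2$.

Our results are expressed through the following numbers.

\begin{definition}\label{def:w}
Fix $n$ and $r\ge1$. For integers $s,d\ge0$, let $n_1,\dots,n_r$ be the class sizes of $T_{n-s,r}$, and put
\[
w(s,d)=\binom s2+s(n-s)+t_r(n-s)+\sum_{i=1}^r\Big\lfloor\frac{dn_i}{2}\Big\rfloor,
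\qquad c(s,d)=\frac sr+\frac d2 .
\]
\end{definition}

Thus $w(s,d)$ is the size of the join of $K_s$ and a Tur\'an graph carrying a nearly $d$-regular graph in each class. For fixed $s$ and $d$,
\begin{equation}\label{eq:lin}
w(s,d)=t_r(n)+c(s,d)\,n+O(1).
\end{equation}

We begin with the Tur\'an numbers of the graphs that will turn out to be minimizers.

\begin{thm}\label{thm:star}
Let $r\ge1$, and let $F$ be the disjoint union of stars with $m_1\ge\dots\ge m_p\ge1$ edges. Let $H$ be obtained from a complete $r$-partite graph by placing $F$ inside one class. Then, for all large $n$,
\[
\ex(n,H)\le\max_{0\le s<p}w(s,m_{s+1}-1).
\]
Equality holds if every class has at least $p+rm_1$ vertices.
\end{thm}

The case $r=1$ is a theorem of Lidick\'y, Liu and Palmer \cite{LLP}. For $r\ge2$, the cases of a single star and of a matching go back to Erd\H{o}s and Simonovits \cite{ES} and to Moon \cite{M} and Simonovits \cite{S68,S74}, respectively.

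Our main result is that no graph of the same order and size does better than a Tur\'an graph with a well-chosen star forest added. Let $w_1\le w_2\le\cdots$ be the numbers $w(s,d)$ with $0\le s,d\le k$, listed with multiplicity.

\begin{thm}\label{thm:main}
Let $r\ge1$, $k\ge k_0(r)$ and $n\ge n_0(k,r)$. For $1\le j\le k/r-\sqrt k-1$,
\[
f\big(n;k,t_r(k)+j\big)=w_j .
\]
The minimum is attained by $T_{k,r}$ with a star forest of size $j$ placed in one class.
\end{thm}

This reduces Problem \ref{prob}, in the stated range, to finding the repeated terms of the sequence $(w_j)$.

\begin{thm}\label{thm:ties}
Let $r,k,n$ be as in Theorem \ref{thm:main}, and let $1\le j\le k/r-\sqrt k-2$. Then
\[
f\big(n;k,t_r(k)+j\big)=f\big(n;k,t_r(k)+j+1\big)
\]
if and only if $r$ is even and there is an integer $s\ge0$ such that
\[
j=1+\sum_{d\ge0}\max\Big\{0,\ s+\frac{(1-d)r}{2}\Big\}
\]
and the residue of $n-s$ modulo $2r$ lies in $[r/2,3r/2]$.
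\end{thm}

For $r=2$ the conditions read $j=\binom{s+2}2+1$ and $n\not\equiv s\pmod4$. Taking $s=0$ and $s=1$ gives
\begin{align*}
f\big(n;k,\lfloor k^2/4\rfloor+2\big)&=f\big(n;k,\lfloor k^2/4\rfloor+3\big)&&\text{if }n\not\equiv0\pmod4,\\
f\big(n;k,\lfloor k^2/4\rfloor+4\big)&=f\big(n;k,\lfloor k^2/4\rfloor+5\big)&&\text{if }n\not\equiv1\pmod4.
\end{align*}
So Problem \ref{prob} has a negative answer for every large $k$, and strict monotonicity fails for \emph{every} large $n$. Erd\H{o}s raised the question in connection with the range $k<\ell\le k^2/4$. If it is read as concerning that range alone, our results do not decide it.

The last theorem shows that Theorem \ref{thm:main} covers all but $O(\sqrt k)$ of the values of $j$ with a linear error term. It also treats the remaining values up to a constant.

\begin{thm}\label{thm:linear}
Let $r\ge1$, $k\ge k_0(r)$ and $q=\lceil k/r\rceil$.
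\begin{itemize}
\item[(i)] If $1\le j<q$, then $f(n;k,t_r(k)+j)=t_r(n)+\gamma n+O(1)$. Here $\gamma$ is the $j$-th smallest, with multiplicity, of the numbers $c(s,d)$ with $0\le s<q-j$ and $d\ge0$.
\item[(ii)] If $q\le j\le\binom k2-t_r(k)$, then $f(n;k,t_r(k)+j)\ge t_r(n)+n^{1+1/k}$ for large $n$.
\end{itemize}
\end{thm}

Using star forests as unavoidable graphs, and bounding an unavoidable graph by embedding it in several hosts, are ideas of Chung and Erd\H{o}s \cite{CE}. To get exact values we need hosts that lose no edges through divisibility. For $r\ge2$ we must also show that all the embeddings respect one common partition.

The four theorems are proved, in order, in Sections \ref{s2}--\ref{s5}. Section \ref{s6} gives a counterexample for every $k\ge9$ and lists what remains open. In all proofs $n$ is large in terms of the other parameters.

\section{Proof of Theorem \ref{thm:star}}\label{s2}

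We write $[r]=\{1,\dots,r\}$ and denote by $d_U(v)$ the number of neighbors of $v$ in $U$. We use the asymptotic structure theorem of Erd\H{o}s and Simonovits.

\begin{lem}[\cite{E67,E68,S68}]\label{lem:ES}
Let $\chi(H)=r+1\ge3$, and let $G$ be an $H$-free graph with $n$ vertices and $\ex(n,H)$ edges. Then $G$ has minimum degree $(1-\frac1r+o(1))n$ and differs from $T_{n,r}$ in $o(n^2)$ edges.
\end{lem}

The next lemma gives a closed form for $w(s,d)$.

\begin{lem}\label{lem:w}
Over non-negative integers with $n_1+\dots+n_r=n-s$, the maximum of
\begin{equation}\label{eq:gen}
\binom s2+s(n-s)+\sum_{i<a}n_in_a+\sum_i\Big\lfloor\frac{dn_i}2\Big\rfloor
\end{equation}
is $w(s,d)$. Moreover, with $c=c(s,d)$ and $x=(n-s)/r$,
\begin{equation}\label{eq:closed}
w(s,d)=\Big(1-\frac1r\Big)\frac{n^2}2+cn-\frac r2\Big(c+\frac12\Big)^2+\frac r2\,\xi(s,d),
\end{equation}
where
\[
\xi(s,d)=
\begin{cases}
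\frac{(d+1)^2}4-\frac14+\dist(x,\mathbb Z+\frac12)^2&\text{if $d$ is even},\\[3pt]
\frac{(d+1)^2}4-1+\dist(x,2\mathbb Z+1)^2&\text{if $d$ is odd}.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $g$ be the piecewise linear interpolation of $y^2$ at the points of $\mathbb Z$ if $d$ is even, and at the points of $2\mathbb Z$ if $d$ is odd. For an integer $y$ we have $g(y)=y^2+1$ if $dy$ is odd, and $g(y)=y^2$ otherwise. Hence \eqref{eq:gen} equals
\[
\frac{n^2-s+d(n-s)}2-\frac12\sum_i g(n_i).
\]
The function $g$ is convex, and it is linear between consecutive integers. So $\sum_i g(n_i)\ge rg(x)$, with equality when the $n_i$ differ by at most one. This proves the first assertion. For the second, substitute
\[
g(x)=x^2+\frac{(d+1)^2}4-\xi(s,d)
\quad\text{and}\quad
\Big(c+\frac12\Big)^2=\frac sr\Big(\frac sr+d+1\Big)+\frac{(d+1)^2}4 .\qedhere
\]
\end{proof}

We realize $w(s,d)$ by graphs with small components inside the classes.

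\begin{definition}
Put $b(0)=1$, $b(1)=2$, $b(2)=4$, and $b(d)=d+3$ for $d\ge3$. A graph is \emph{$d$-small} if its maximum degree is at most $d$ and each of its components has at most $b(d)$ vertices.
\end{definition}

\begin{lem}\label{lem:host}
For every $d\ge0$ and all large $m$, there is a $d$-small graph with $m$ vertices and $\lfloor dm/2\rfloor$ edges.
\end{lem}

\begin{proof}
For $d\le1$ take an empty graph or a maximum matching. Let $d\ge2$. It is standard that for every $y\ge d+1$ some graph of order $y$ and maximum degree $d$ has $\lfloor dy/2\rfloor$ edges. We take a disjoint union of such graphs. If $d$ is even, we use the coprime orders $d+1$ and $d+2$. If $d$ is odd, we use the orders $d+1$ and $d+3$, whose greatest common divisor is $2$, together with one graph of order $d+2$ when $m$ is odd.
\end{proof}

Let $X(s,d)$ be the join of $K_s$ and $T_{n-s,r}$, with a graph from Lemma \ref{lem:host} placed on each class. It has $n$ vertices and $w(s,d)$ edges. If $G\subseteq X(s,d)$, then there is a partition
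\begin{equation}\label{eq:emb}
V(G)=S\cup W_1\cup\dots\cup W_r\quad\text{with $|S|\le s$ and every $G[W_i]$ $d$-small}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:star}]
By \cite{LLP} we may assume that $r\ge2$. For $0\le s<p$, put $d_s=m_{s+1}-1$ and $c_s=c(s,d_s)$, and let $F_s$ be $F$ with its $s$ largest stars removed. Let $c^*=\max_s c_s$.

Suppose first that the classes $A_1,\dots,A_r$ of $H$ have at least $p+rm_1$ vertices each. We check that $X(s,d_s)$ is $H$-free. Otherwise take a partition \eqref{eq:emb} of $H$. Each $A_a$ has more than $d_s$ vertices in some $W_i$, and the degree bound then forces $W_i\subseteq A_a$. So the sets $W_i$ are the sets $A_a\setminus S$ in some order. But one of the $s+1$ largest stars of $F$ avoids $S$, and its center has degree greater than $d_s$ in its class. This contradiction gives the lower bound.

For the upper bound we use the stability method. Let $G$ be an $H$-free graph with $n$ vertices and $\ex(n,H)$ edges. We may assume that $e(G)\ge\max_s w(s,d_s)$, so
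\begin{equation}\label{eq:many}
e(G)\ge t_r(n)+c^*n-O(1).
\end{equation}
Put $h=|V(H)|$ and fix $\varepsilon>0$ small in terms of $H$. The constants in the terms $O(\varepsilon n)$ below depend only on $H$.

Choose a partition $V_1,\dots,V_r$ of $V(G)$ with the fewest edges inside the classes. By Lemma \ref{lem:ES} there are $o(n^2)$ such edges, and hence $|V_i|=n/r+o(n)$. By minimality,
\begin{equation}\label{eq:cut}
d_{V_a}(v)\ge d_{V_i}(v)\qquad\text{for all $v\in V_i$ and $a\in[r]$}.
\end{equation}
Let $R$ be the set of vertices with at least $\varepsilon n$ neighbors in their own class, and put $V_i'=V_i\setminus R$. Then $|R|=o(n)$. By \eqref{eq:cut}, each vertex of $R$ has at least $\varepsilon n/2$ neighbors in every $V_i'$. By the minimum degree bound, each vertex of $V_i'$ has at most $2\varepsilon n$ non-neighbors outside $V_i$.

The first claim is a variant of the greedy embedding used by Fang, Tait and Zhai \cite[Claims 2.4 and 2.5]{FTZ}. In their setting the exceptional vertices can be ruled out. Here they may exist, and they serve as centers of stars.

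\begin{claim}\label{cl:embed}
Let $i\in[r]$ and $S\subseteq R$. Suppose that $S$ has at least $3h\varepsilon n$ common neighbors in $V_a'$ for every $a\ne i$. Then $|S|<p$, and $G[V_i']$ is $F_{|S|}$-free.
\end{claim}

\begin{proof}
Suppose not. If $|S|\ge p$, pass to a $p$-subset of $S$. Otherwise start with a copy of $F_{|S|}$ in $G[V_i']$. In either case, greedily add disjoint stars centered at the vertices of $S$, with leaves in $V_i'$, to obtain a copy of $F$. Add further vertices of $V_i'$ to complete the class of $H$ that contains $F$.

Now choose the other classes of $H$ one at a time, each among the common neighbors of $S$ in a different $V_a'$ with $a\ne i$. Each vertex outside $S$ in an earlier class excludes at most $2\varepsilon n$ candidates. So at least $h\varepsilon n$ candidates always remain, and $H\subseteq G$, a contradiction.
\end{proof}

\begin{claim}\label{cl:R}
$|R|<r3^rp$.
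\end{claim}

\begin{proof}
Otherwise some $R\cap V_i$ contains a set $Q$ of size $L=3^rp$. Let $v\in Q$ and $a\ne i$. The minimum degree bound gives $d_{V_a}(v)+d_{V_i}(v)\ge n/r-o(n)$. By \eqref{eq:cut}, $v$ is adjacent to at least a third of $V_a'$.

Choose a tuple from $\prod_{a\ne i}V_a'$ uniformly at random. The expected number of its common neighbors in $Q$ is at least $3^{1-r}L=3p$. So with probability at least $1/L$ it has at least $p$ of them. Hence some $p$-set $S\subseteq Q$ is completely joined to a proportion at least $1/(L2^L)$ of the tuples. This set has at least $|V_a'|/(L2^L)\ge3h\varepsilon n$ common neighbors in each $V_a'$ with $a\ne i$, contrary to Claim \ref{cl:embed}.
\end{proof}

\begin{claim}\label{cl:sparse}
If $J\subseteq G[V_i']$ is $F_s$-free, where $0\le s<p$, then $e(J)\le d_s|V_i'|/2+O(\varepsilon n)$.
\end{claim}

\begin{proof}
A maximal family of disjoint copies of $K_{1,d_s+1}$ in $J$ has fewer than $p$ members. Their vertices meet at most $ph\varepsilon n$ edges of $J$. The rest of $J$ has maximum degree at most $d_s$.
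\end{proof}

\begin{claim}\label{cl:full}
Let $s=|R|$. Then $s<p$, $c_s=c^*$, and every $G[V_i']$ is $F_s$-free.
\end{claim}

\begin{proof}
Split $V_i'$ into cells according to the neighborhood in $R$, and call a cell \emph{large} if it has at least $3h\varepsilon n$ vertices. By Claim \ref{cl:R}, the other cells cover $O(\varepsilon n)$ vertices. Among the large cells of $V_i'$, choose one whose set $M_i$ of non-neighbors in $R$ is smallest. Put $\mu_i=|M_i|$ and $\mu=\sum_i\mu_i$. The number of edges between $R$ and $V_i'$ is at most $(s-\mu_i)n/r+O(\varepsilon n)$.

Let $S_i=R\setminus\bigcup_{a\ne i}M_a$ and $s_i=|S_i|$. By Claim \ref{cl:embed}, $s_i<p$ and $G[V_i']$ is $F_{s_i}$-free. Hence Claim \ref{cl:sparse} gives
\begin{align*}
e(G)&\le t_r(n-s)+\sum_i(s-\mu_i)\frac nr+\sum_i\frac{d_{s_i}n}{2r}+O(\varepsilon n)\\
&=t_r(n)+(s-\mu)\frac nr+\sum_i\frac{d_{s_i}n}{2r}+O(\varepsilon n).
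\end{align*}
We have $s-\mu\le s_i-\mu_i$ for every $i$. Averaging this over $i$, we get
\[
e(G)\le t_r(n)+\frac nr\sum_i c_{s_i}-\frac{\mu n}{r^2}+O(\varepsilon n).
\]
Each difference $c^*-c_{s_i}$ is either $0$ or at least $\frac1{2r}$. Since $\varepsilon$ is small, \eqref{eq:many} forces $\mu=0$ and $c_{s_i}=c^*$ for all $i$. In particular $S_i=R$ for all $i$, and the claim follows.
\end{proof}

With $s=|R|$, we now show that $e(G[V_i'])\le\lfloor d_s|V_i'|/2\rfloor$ for every $i$. This is clear unless $G[V_i']$ contains a copy of $K_{1,d_s+1}$. In that case Claim \ref{cl:full} shows that $s+1<p$, and that deleting the vertices of this star leaves an $F_{s+1}$-free graph. As $c_{s+1}\le c^*=c_s$, we have $d_{s+1}\le d_s-1$. So by Claim \ref{cl:sparse},
\[
e(G[V_i'])\le\frac{(d_s-1)|V_i'|}2+O(\varepsilon n)<\Big\lfloor\frac{d_s|V_i'|}2\Big\rfloor .
\]
Therefore $e(G)$ is at most the expression \eqref{eq:gen} with $d=d_s$ and $n_i=|V_i'|$. By Lemma \ref{lem:w}, $e(G)\le w(s,d_s)$.
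\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s3}

From now on $k$ is large in terms of $r$, and the constants in the terms $O(\sqrt k)$ depend only on $r$. For a graph $F$, let $\kappa_d(F)$ be the least number of vertices whose deletion leaves a $d$-small graph. This number is non-increasing in $d$.

\begin{lem}\label{lem:forest}
Every forest $F$ satisfies $e(F)\le\sum_{d\ge0}\kappa_d(F)$.
\end{lem}

\begin{proof}
Both sides are additive over components. So let $F$ be a tree with $m\ge1$ edges and maximum degree $\Delta$, and write $\kappa_d=\kappa_d(F)$. We have $\kappa_d\ge1$ for $d<\Delta$, which settles the case $\Delta=m$. If $F$ is not a star, then $\kappa_0\ge2$, which settles the case $\Delta=m-1$.

Let $\Delta\le m-2$, so that $m\ge4$. For $d\le m-3$ we have $b(d)\le m<|V(F)|$, and hence $\kappa_d\ge1$. Thus $\sum_d\kappa_d\ge\kappa_0+\kappa_1+m-4$, and we are done unless $\kappa_0=2$ and $\kappa_1=1$.

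In that case $\kappa_1=1$ means that $F$ consists of paths of length one or two with a common end. At least two of these paths have length two, because $\Delta\le m-2$. A third path would give a matching of size three, contrary to $\kappa_0=2$. So $F$ is the path on five vertices. Since $b(2)=4$, we get $\kappa_2\ge1$ and $\sum_d\kappa_d\ge4=m$.
\end{proof}

The next lemma supplies a forest in any graph that could be a minimizer.

\begin{lem}\label{lem:part}
Let $G$ have $k$ vertices and $t_r(k)+j$ edges, where $j\ge1$, and suppose that $\ex(n,G)<t_r(n)+n^{1+1/k}$. Then $V(G)$ has a partition $U_1,\dots,U_r$ such that $F=G[U_1]$ is a forest and the other classes are independent.

Call a non-adjacent pair of vertices from different classes \emph{missing}. Let $\mu$ be the number of missing pairs, and put $\sigma=t_r(k)-\sum_{i<a}|U_i||U_a|\ge0$. Then
\begin{equation}\label{eq:part}
e(F)=j+\mu+\sigma,\qquad |U_1|-\sigma\le\Big\lceil\frac kr\Big\rceil,\qquad |U_i|=\frac kr+O(\sqrt k)\ \text{ for all }i.
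\end{equation}
\end{lem}

\begin{proof}
By the deletion method of Erd\H{o}s \cite{E59}, there are graphs of order $m$ with $\Omega_k(m^{1+1/(k-1)})$ edges and no cycle of length at most $k$. Place such a graph on one class of $T_{n,r}$. The result has more than $\ex(n,G)$ edges, so it contains $G$. This gives the partition.

The first relation in \eqref{eq:part} follows by counting edges. For the second, suppose that $|U_1|>\lceil k/r\rceil$. Then some class $U_a$ has at most $|U_1|-2$ vertices. Moving a vertex from $U_1$ to $U_a$ increases $|U_1|-\sigma$ by
\begin{equation}\label{eq:move}
|U_1|-|U_a|-2\ge0 .
\end{equation}
After repeated moves $|U_1|=\lceil k/r\rceil$, and $\sigma\ge0$ throughout. Hence the second relation holds, in fact for every partition into $r$ classes. The third follows from
\[
k>\sigma\ge\frac12\sum_i\Big(|U_i|-\frac kr\Big)^2-\frac r8 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
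Order the pairs $(s,d)\in\{0,\dots,k\}^2$ by the value of $w(s,d)$, breaking ties arbitrarily. Let $\Lambda_i$ be the set of the first $i$ pairs. By \eqref{eq:lin}, a pair with a smaller value of $c$ comes earlier. In particular each $\Lambda_i$ is closed under decreasing a coordinate.

Let $(s,d)\in\Lambda_j$ and $c=c(s,d)$. Comparison with the first $j$ pairs on either axis gives $c\le\min\{\frac{j-1}r,\frac{j-1}2\}$. So every pair of non-negative integers with a smaller value of $c$ has coordinates below $j$, and it belongs to $\Lambda_j$. The unit squares with these pairs as lower left corners cover the triangle $\{x,y\ge0: x/r+y/2<c\}$, whose area is $rc^2$. Hence $rc^2\le j\le k/r$, and
\begin{equation}\label{eq:box}
s\le\sqrt k\quad\text{and}\quad d\le2\sqrt k\qquad\text{for all }(s,d)\in\Lambda_j .
\end{equation}

\emph{Upper bound.} For each $s$ with $(s,0)\in\Lambda_j$, let $m_{s+1}$ be the number of $d$ with $(s,d)\in\Lambda_j$. The star forest with these star sizes has $j$ edges. By \eqref{eq:box} it has at most $j+\sqrt k+1\le k/r$ vertices. Place it in a largest class of $T_{k,r}$ and call the result $H$. Every pair $(s,m_{s+1}-1)$ lies in $\Lambda_j$, so Theorem \ref{thm:star} gives $\ex(n,H)\le w_j$.

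\emph{Lower bound.} Suppose that $G$ has $k$ vertices and $t_r(k)+j$ edges, and that $\ex(n,G)<w_j$. Let $s_d$ be the number of pairs in $\Lambda_{j-1}$ with second coordinate $d$, and let $D$ be the least $d$ with $s_d=0$. For $0\le d\le D$, both $s_d$ and $d$ are at most $3\sqrt k$. Moreover $(s_d,d)\notin\Lambda_{j-1}$, so $w(s_d,d)\ge w_j$. Therefore
\begin{equation}\label{eq:hosts}
G\subseteq X(s_d,d)\qquad\text{for }0\le d\le D .
\end{equation}
We shall find a forest $F'$ such that
\begin{equation}\label{eq:goal}
e(F')\ge j\qquad\text{and}\qquad\kappa_d(F')\le s_d\ \text{ for }0\le d\le D .
\end{equation}
Then $\kappa_d(F')=0$ for $d\ge D$, and Lemma \ref{lem:forest} gives the contradiction $j\le\sum_d s_d=j-1$.

Take $U_1,\dots,U_r$, $F$ and $\mu$ from Lemma \ref{lem:part}. If $r=1$, then $F'=G$ satisfies \eqref{eq:goal}. So let $r\ge2$.

\begin{claim}\label{cl:clean}
Some induced subgraph $G'$ of $G$, of order at least $k-1$, has a partition $A_1,\dots,A_r$ with the following properties.
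\begin{itemize}
\item[(a)] The edges inside the classes form a forest $F'$ with $e(F')\ge j$.
\item[(b)] Every vertex has at least $\frac k{5r}$ neighbors in each class other than its own.
\item[(c)] There are at most $2k$ missing pairs.
\end{itemize}
\end{claim}

\begin{proof}
By \eqref{eq:part}, $0.9k/r\le|U_i|\le1.1k/r$ for all $i$, and $\mu<|U_1|\le1.1k/r$. Call $(v,a)$ \emph{deficient} if $v\notin U_a$ and $d_{U_a}(v)<\frac k{4r}$. Each deficient $(v,a)$ accounts for more than $0.65k/r$ missing pairs, and two of them share at most one missing pair. Hence there is at most one deficient $(v,a)$. If there is none, take $G'=G$ and $A_i=U_i$.

Suppose that $(v,a)$ is deficient. If $v$ has fewer than $\frac k{4r}$ neighbors in its own class, delete $v$. The remaining forest has at least $j+\mu-\frac k{4r}\ge j$ edges.

Otherwise $v\in U_1$ and $a\ne1$, and we move $v$ to $U_a$. The edges inside the classes now form the disjoint union of $F-v$ and a star. There are at least $j$ of them, since at most $t_r(k)$ edges join different classes. The vertex $v$ has at least $\frac k{4r}$ neighbors in every class other than its new one.

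In both cases every other vertex loses at most one neighbor in any class, and the number of missing pairs grows by less than $k$. So (b) and (c) hold.
\end{proof}

\begin{claim}\label{cl:rigid}
If $s,d\le3\sqrt k$ and $G'\subseteq X(s,d)$, then $\kappa_d(F')\le s$.
\end{claim}

\begin{proof}
Take a partition \eqref{eq:emb} of $G'$, and put $\beta=\frac1{6r^2}$. By (b), every class has at least $\frac k{5r}$ vertices. So for each $a$ there is an index $\pi(a)$ with $|A_a\cap W_{\pi(a)}|\ge\beta k$. A vertex of $W_{\pi(a)}\setminus A_a$ has at least $\beta k-d\ge\beta k/2$ non-neighbors in $A_a$. By (c),
\[
|W_{\pi(a)}\setminus A_a|\le4/\beta .
\]
Since $\beta k>4/\beta$, the map $\pi$ is injective, and we may assume that it is the identity.

Suppose that $v\in W_a\setminus A_a$. Each neighbor of $v$ in $A_a$ lies in $S$, in $W_a$, or in some $W_i\setminus A_i$. So $v$ has at most $s+d+4r/\beta<\frac k{5r}$ such neighbors, contrary to (b). Hence $W_a=A_a\setminus S$ for all $a$, and $F'-S$ is $d$-small.
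\end{proof}

The two claims and \eqref{eq:hosts} give \eqref{eq:goal}, which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:ties}}\label{s4}

\begin{proof}
By Theorem \ref{thm:main}, we must decide when $w_j=w_{j+1}$. By \eqref{eq:closed}, the pairs $(s,d)$ are ordered first by $c(s,d)$ and then by $\xi(s,d)$. Distinct pairs with the same value of $c$ have distinct second coordinates. Also
\[
\frac{(d+1)^2}4-1\le\xi(s,d)\le\frac{(d+1)^2}4 .
\]
So if $d'>d$ and $d'\ge2$, then
\[
\xi(s',d')\ge\frac{(d'+1)^2}4-1>\frac{d'^{\,2}}4\ge\xi(s,d).
\]
Consequently, equal values of $w$ can occur only at two pairs $(s,1)$ and $(s',0)$ with $c(s,1)=c(s',0)$. This means that $r$ is even and $s'=s+r/2$.

The same inequality shows that these two pairs precede all other pairs with their value of $c$. They therefore occupy positions $j$ and $j+1$, where $j-1$ is the number of pairs with a smaller value of $c$. Counting these pairs by their second coordinate gives
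\[
j-1=\sum_{d\ge0}\max\Big\{0,\ s+\frac{(1-d)r}2\Big\}.
\]
Finally, put $x=(n-s)/r$. By Lemma \ref{lem:w},
\[
\xi(s,1)=\dist(x,2\mathbb Z+1)^2\qquad\text{and}\qquad\xi(s+r/2,0)=\dist(x,\mathbb Z)^2 .
\]
These agree if and only if $x$ is within $1/2$ of an odd integer. That is the stated condition on $n-s$ modulo $2r$.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}\label{s5}

\begin{proof}
Put $P=q-j$. Let $G$ be any graph with $k$ vertices and $t_r(k)+j$ edges such that $\ex(n,G)<t_r(n)+n^{1+1/k}$, and use the notation of Lemma \ref{lem:part}. By \eqref{eq:part}, the number of components of the forest $F=G[U_1]$ satisfies
\begin{equation}\label{eq:comp}
1\le|U_1|-e(F)\le P-\mu .
\end{equation}
So no such $G$ exists when $j\ge q$. This proves (ii).

Now let $1\le j<q$. Choose $j$ pairs $(s,d)$ with $s<P$ that have the smallest values of $c$. As in Section \ref{s3}, they define a star forest with $j$ edges and at most $P$ components. It has at most $q$ vertices, so it fits into a largest class of $T_{k,r}$. Theorem \ref{thm:star} gives the upper bound in (i).

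If $j\le k/r-\sqrt k-1$, then $P>\sqrt k$, and the lower bound follows from Theorem \ref{thm:main} and \eqref{eq:box}. So assume that $j>k/r-\sqrt k-1$. By \eqref{eq:comp}, $\mu<P\le\sqrt k+2$. It suffices to show that $\ex(n,G)\ge t_r(n)+\gamma n-O(1)$ for $G$ as above.

Let the components of $F$ have $m_1\ge\dots\ge m_p$ edges, where $p\le P$. There are $e(F)\ge j$ pairs $(s,d)$ with $s<p$ and $d<m_{s+1}$, so one of them has $c(s,d)\ge\gamma$. Choose such a pair with $d$ minimal. Then $d<2\gamma+1$.

Let $Y$ be the join of $K_s$ and $T_{n-s,r}$, with as many disjoint copies of $K_{d+1}$ as possible placed in each class. Then $e(Y)\ge t_r(n)+\gamma n-O(1)$, and it remains to show that $Y$ is $G$-free.

Suppose not. Then $V(G)$ has a partition $S,W_1,\dots,W_r$ such that $|S|\le s$ and all components of each $G[W_i]$ have order at most $d+1$. One of the $s+1$ largest components of $F$ avoids $S$ and has at least $d+2$ vertices. Hence
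\begin{equation}\label{eq:split}
U_1\setminus S\text{ is not contained in any }W_i .
\end{equation}
This is already a contradiction if $r=1$, so let $r\ge2$. Call $W_i$ \emph{mixed} if it meets two of the classes $U_a$.

\begin{claim}\label{cl:mixed}
A mixed set $W_i$ has at most $d+1+2\mu$ vertices.
\end{claim}

\begin{proof}
We may assume that $|W_i|>2\mu$. Then some $y\in W_i$ is in no missing pair. Say $y\in U_a$, and take $x\in W_i\setminus U_a$. The vertex $y$ is adjacent to all of $W_i\setminus U_a$, and $x$ is adjacent to all but at most $\mu$ vertices of $W_i\cap U_a$. So the component of $G[W_i]$ containing the edge $xy$ has at least $|W_i|-\mu$ vertices.
\end{proof}

If $P\ge2$, then $\gamma\le c(1,\lceil j/2\rceil-1)$, so $d\le j/2+2$. In this case a mixed set has at most $0.6k/r$ vertices. If $P=1$, then $s=\mu=0$ and $d=j-1$. In this case a mixed set has at most $q-1$ vertices.

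In either case $|W_i|\le k/r+O(\sqrt k)$ for all $i$. As $\sum_i|W_i|\ge k-s$, we get $|W_i|=k/r+O(\sqrt k)$ for all $i$. In particular no class $U_a$ contains two of the sets $W_i$. If $P\ge2$, it follows that no $W_i$ is mixed. Then the $W_i$ are the sets $U_a\setminus S$ in some order, contrary to \eqref{eq:split}.

Finally let $P=1$. Then $S=\varnothing$, and \eqref{eq:part} and \eqref{eq:comp} give $|U_1|=q+\sigma$. We claim that every class has at least $q-1$ vertices. If $\sigma=0$, the partition is balanced and this is clear. If $\sigma\ge1$ and $|U_a|\le q-2$, then by \eqref{eq:move}, moving a vertex from $U_1$ to $U_a$ would raise $|U_1|-\sigma$ above $q$. The proof of Lemma \ref{lem:part} shows that this is impossible.

Renumber the sets $W_i$ so that, for each $a$, either $W_a\subseteq U_a$ or $W_a$ is mixed. Then $|W_a|\le|U_a|$ for every $a$. Moreover $|W_1|<|U_1|$. This follows from \eqref{eq:split} if $W_1\subseteq U_1$, and from $|U_1|\ge q$ if $W_1$ is mixed. Hence $\sum_a|W_a|<k$, a contradiction.
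\end{proof}

\section{Concluding remarks}\label{s6}

We have not tried to optimize $k_0(r)$. The first coincidence already occurs for small $k$.

\begin{example}
For every $k\ge9$ and all large $n\not\equiv0\pmod4$,
\[
f\big(n;k,\lfloor k^2/4\rfloor+2\big)=f\big(n;k,\lfloor k^2/4\rfloor+3\big)=\Big\lfloor\frac{(n+1)^2}4\Big\rfloor-1 .
\]
In particular, $f(n;9,22)=f(n;9,23)$ for these $n$.
\end{example}

\begin{proof}
Take $r=2$. For these $n$, both $w(1,0)$ and $w(0,1)$ equal the stated value. Place $K_{1,2}\cup K_2$ in a largest class of $T_{k,2}$. Theorem \ref{thm:star} then gives the upper bound.

For the lower bound, it suffices to show that a $k$-vertex graph $G$ contained in both $X(1,0)$ and $X(0,1)$ has at most $\lfloor k^2/4\rfloor+1$ edges. Such a graph has a vertex $v$ for which $G-v$ is bipartite. It also has a partition $A,B$, say with $v\in A$, in which both sides induce graphs of maximum degree at most one. If one side has at most two vertices, then $e(G)\le2(k-2)+k/2\le k^2/4$.

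Otherwise let $\alpha=e(G[A\setminus\{v\}])$ and $\beta=e(G[B])$. Since $G-v$ has no triangle, the number of non-adjacent pairs between $A$ and $B$ is at least $\max\{\alpha|B|,\beta(|A|-1)\}\ge\alpha+\beta$. Hence $e(G)\le|A||B|+1$.
\end{proof}

For $k<\ell\le k^2/4$, the deletion method gives $f(n;k,\ell)=\Omega(n^{2-(k-2)/(\ell-1)})$. The minimizers there are bipartite graphs containing cycles, and our method says nothing about them. The following part of Erd\H{o}s's question thus remains open.

\begin{prob}
For fixed $k$ and large $n$, is $f(n;k,\ell)$ strictly increasing on the range $k<\ell\le k^2/4$?
\end{prob}

Theorem \ref{thm:linear} leaves an additive constant undetermined for $O(\sqrt k)$ values of $j$. For those values the star forest of Theorem \ref{thm:main} may not fit into a class, and other forests may do better than any star forest that fits.

\begin{prob}
Determine $f(n;k,t_r(k)+j)$ exactly for $k/r-\sqrt k-1<j<\lceil k/r\rceil$ and large $n$.
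\end{prob}

\end{document}
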